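\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}
\title{Growth of Automorphic Orbits in Free Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Puder and Wu counted the primitive elements of the free group $F_k$, which form one orbit of $\Aut(F_k)$. We count every orbit. For $k\ge3$ and $w\neq1$, the number of cyclic words of length $N$ in the orbit of $w$ is $\rho^N$ times a quasi-polynomial in $N$, up to an exponentially smaller error. We determine both $\rho$ and the degree, which is $0$, $1$ or $2$, from the way $w$ crosses free splittings. The value of $\rho$ was conjectured by Olive. It follows that every non-trivial non-primitive orbit in $F_k$ has growth rate $\sqrt{2k-1}$, as Puder and Wu conjectured. For primitive cyclic words we also find the second term of the asymptotic expansion, which answers another of their questions.
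\end{abstract}

\noindent 2020 Mathematics Subject Classification: 20E05 (Primary), 20E36, 05A16 (Secondary)

\tableofcontents

\section{Introduction}

Let $F_k$, $k\ge2$, be the free group with basis $X=\{x_1,\dots,x_k\}$, and let $1\ne w\in F_k$. Write $O_{w,N}$ for the set of words of length $N$ in the $\Aut(F_k)$-orbit of $w$. The conjugacy class $[u]$ of a word $u$ is called a \emph{cyclic word}, and its length is that of a cyclically reduced representative. Write $C_{w,N}$ for the set of cyclic words of length $N$ in the orbit of $w$.

The orbit of $x_1$ consists of the primitive elements, and for this orbit we write $P_{k,N}$ and $C_{k,N}$. Improving on earlier bounds such as those of \cite{BV,Shp}, Puder and Wu \cite{PW} proved that for $k\ge3$
\[
|P_{k,N}|\asymp N(2k-3)^N,\qquad |C_{k,N}|\sim 2k(2k-2)(2k-3)^{N-2}.
\]
They asked for the growth of the other orbits, and conjectured that $|O_{w,N}|$ has growth rate $\sqrt{2k-1}$ for all of them \cite[Question 5.4]{PW}. This is also Problem F40 of \cite{KMS}, and it is recorded as open in \cite{Ol}. We prove it in a sharp form.

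\begin{thm}\label{thm:words}
Let $k\ge2$ and let $w\in F_k$ be neither trivial nor primitive. There are constants $\beta_0,\beta_1\ge0$, not both zero, such that
\[
|O_{w,N}|=(\beta_{N\bmod 2}+o(1))\,(2k-1)^{N/2}.
\]
\end{thm}

The differences between orbits appear when one counts cyclic words. In rank two this count grows polynomially, and Baroni, Fisac and Liu \cite{BFL} have given exact formulas in the language of curves on the punctured torus. For general $k$, Puder and Wu proposed the growth rate $(2k-3)^{1/\mu}$, where $\mu$ is the least positive number of occurrences of a letter in a word of the orbit. Olive \cite{Ol} recently disproved this and proposed a replacement, which we now describe.

A \emph{splitting} is a basis $Z$ of $F_k$ together with one of the following two choices. Its \emph{crossing number} is read from the cyclic word $[w]$ written in $Z$.
\begin{itemize}
\item A \emph{loop splitting} is a choice of $y\in Z$. Its \emph{rank} is $k-1$, and its crossing number is the number of occurrences of $y^{\pm1}$.
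\item A \emph{bridge splitting} is a partition $Z=Z_1\sqcup Z_2$ into non-empty parts. Its rank is $\max(|Z_1|,|Z_2|)$, and its crossing number is the number of times the cyclic word passes from one part to the other.
\end{itemize}
Put
\[
\rho=\rho(w)=\max\,(2r-1)^{1/m},
\]
the maximum being over all splittings with rank $r$ and crossing number $m\ge1$. A splitting attaining it is \emph{optimal}. Olive showed that the growth rate of $|C_{w,N}|$ is at least $\rho(w)$ \cite[Lemma 4.8]{Ol}, and conjectured equality \cite[Conjecture 4.12]{Ol}.\footnote{The conjecture is stated there in terms of minimal crossing numbers. We take these minima over positive values, which makes a difference only when $w$ lies in a proper free factor.}

For $k\ge3$ all optimal splittings have the same pair $(r,m)$. Otherwise two values of $2r-1$ would be distinct powers of one odd integer, and would differ by a factor of at least $3$, although both lie in $[k-1,2k-3]$. From now on $(r,m)$ denotes this pair. Define $d=d(w)$ as follows.
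\begin{itemize}
\item $d=2$ if, for some basis $Z$ and some $y\in Z$, the loop splitting at $y$ and the bridge splitting $\{y\}\sqcup(Z\setminus\{y\})$ are both optimal.
\item Failing that, $d=1$ if $r=k/2$, or if some loop splitting is optimal and $w$ is not a power of a primitive element.
\item In all other cases $d=0$.
\end{itemize}
Our main result contains Olive's conjecture and gives the precise asymptotics.

\begin{thm}\label{thm:cyclic}
Let $k\ge3$ and $1\ne w\in F_k$. There are $\sigma<\rho(w)$ and real polynomials $h_0,\dots,h_{m-1}$, not all zero and of maximal degree exactly $d(w)$, such that
\[
|C_{w,N}|=h_{N\bmod m}(N)\,\rho(w)^N+O(\sigma^N).
\]
\end{thm}

\begin{rem}
In $F_3$ the words $x_1^3x_2^3x_3^3$, $[x_1,x_2]$ and $x_1^2x_2^2x_3^2$ all have $(r,m)=(2,2)$. They have $d=0$, $1$ and $2$ respectively; for the first word use $\mu=3$ \cite[Lemma 4.4]{Ol}. So their orbits contain on the order of $3^{N/2}$, $N3^{N/2}$ and $N^23^{N/2}$ cyclic words of length at most $N$. The shape of a generic cyclic word in any orbit is given in Proposition \ref{prop:forms}.
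\end{rem}

For primitive elements the method goes one term further. Let $L_{k,N}\subseteq C_{k,N}$ consist of the cyclic words in which some letter occurs exactly once. It is shown in \cite{PW} that $C_{k,N}\setminus L_{k,N}$ has growth rate less than $2k-3$ and at least $\lambda_k$, the positive root of
\[
f_k(\lambda)=\lambda^3-(2k-5)\lambda^2-\lambda-(2k-3).
\]
Question 5.3 of that paper asks for the true rate and suggests a generic form. Up to inversion, the suggestion is correct.

\begin{thm}\label{thm:prim}
For $k\ge3$,
\[
|C_{k,N}|=2k(2k-2)(2k-3)^{N-2}+\left(\frac{8k(k-1)(\lambda_k+1)}{f_k'(\lambda_k)}+o(1)\right)\lambda_k^N,
\]
and the second term is asymptotic to $|C_{k,N}\setminus L_{k,N}|$. After permuting and inverting letters, all but an exponentially small proportion of the elements of $C_{k,N}\setminus L_{k,N}$ have the form $[x_1^{\pm1}a]$ with $a\in\langle x_1x_2,x_3,\dots,x_k\rangle$.
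\end{thm}

The proofs use Stallings foldings in place of Whitehead's algorithm. In Section \ref{sec:patterns} we show that the words of length $N$ in an orbit can be read along polynomially many unlabelled graphs, and we state a bound for the number of labellings of such a graph. Section \ref{sec:proofs} derives the three theorems from this bound, whose proof is postponed to Section \ref{sec:tame}. Section \ref{sec:open} lists some open questions. Constants may depend on $k$ and $w$ throughout.

\section{Patterns and Foldings}\label{sec:patterns}

All graphs are finite. The \emph{rank} of a connected graph is that of its fundamental group, and its \emph{core} is obtained by repeatedly deleting leaves. For $Y\subseteq X$ let $F_Y=\langle Y\rangle$, and let $R_Y$ be the rose with petals $Y$. A \emph{labelling} of a graph is a map to $R_X$ taking edges to edges, and the graph is \emph{folded} if this map is an immersion. A \emph{fold} identifies two edges with the same initial vertex and the same label \cite{St}. Folds are surjective on $\pi_1$. A folded graph whose labelling is a homotopy equivalence onto $R_Y$ is $R_Y$ itself. We also use the standard fact that
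\begin{equation}\label{eq:compl}
F_k=A*\langle g\rangle=A*\langle g'\rangle\quad\Longrightarrow\quad g'\in Ag^{\pm1}A .
\end{equation}

A cyclically reduced word $u$ of length $N$ is an immersion of the $N$-cycle into $R_X$. As in \cite{Pu14,Pu15}, we study it through quotients of the cycle. A \emph{pattern} of length $N$ is an unlabelled graph $P$ together with a surjective immersion of the $N$-cycle onto $P$. The word $u$ \emph{fits} $P$ if it factors through a labelling of $P$ which is a homotopy equivalence onto its image $R_Y$. A \emph{folding} of $P$, with respect to $u$, is a pattern obtained from this labelled graph by zero or more folds. These folds are homotopy equivalences, and $u$ fits every folding of $P$.

A pattern has no leaves. If some word fits it, it is either a single loop with one edge, or a union of at most $3k-3$ \emph{arcs}. These are the paths joining vertices of degree at least $3$ through vertices of degree $2$. Each arc is labelled by a reduced word. The \emph{multiplicity} $\nu(z)$ of an edge $z$ is the number of its preimages in the cycle. It is constant along an arc.

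\subsection{Few patterns suffice}

A \emph{pairing} is a bijection $i\mapsto c\pm i$ between two intervals of integers. The next lemma uses the trimming, transmission and truncation moves of Agol, Hass and Thurston \cite{AHT}.

\begin{lem}\label{lem:pairings}
If an equivalence relation on $\{1,\dots,n\}$ is generated by $j$ pairings, then its restriction to any initial interval is generated by at most $j$ pairings within that interval.
\end{lem}

\begin{proof}
It suffices to remove the point $n$. A pairing whose domain and range both contain $n$ is an identity or a reflection. Discard it in the first case. In the second, restrict it to the points strictly left of the centre. After inverting some pairings, no domain contains $n$.

If some ranges contain $n$, let $\psi$ be a pairing with the longest such range. Replace every other such pairing $\psi'$ by $\psi^{-1}\psi'$. This does not change the relation, and now only $\psi$ involves $n$. Deleting $n$ from the range of $\psi$, and its preimage from the domain, does not change the relation among the other points.
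\end{proof}

\begin{prop}\label{prop:patterns}
There are sets $\mathcal P_N$ of patterns of length $N$, with $|\mathcal P_N|$ bounded by a polynomial in $N$, such that every cyclically reduced $u\in O_{w,N}$ fits a member of $\mathcal P_N$.
\end{prop}

\begin{proof}
Write $u=\phi(w)$ with $\phi\in\Aut(F_k)$. Let $\Gamma_0$ be a wedge of $k$ petals labelled by the reduced words $\phi(x_i)$. Then $w$ traces a closed path in $\Gamma_0$. Reduce its label from left to right, multiplying by one petal at a time. The current reduced word is always a concatenation of subpaths of petals. Each step adds at most one such piece, and cancels part of the new petal against old pieces, all but the last of which disappear. So the cancellation is described by at most $2|w|$ pairs of subpaths, and $u$ consists of at most $|w|$ pieces.

Identify the cancelled pairs of edges in the order in which they cancel. At each moment the current word is a path in the current quotient, so each identification is a fold or has already been made. We obtain a graph $\Gamma$ whose labelling is a homotopy equivalence onto $R_X$, and in which $u$ is a closed path. Let $P_0\subseteq\Gamma$ be the image of this path.

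Represent a path with $n$ edges by $3n+1$ consecutive integers, one for each vertex and half-edge. Lay out the path $u$ in this way, followed by the $k$ petals. The relation of having the same image in $\Gamma$ is generated by at most $3|w|+2k$ pairings, which record the cancellations, the pieces of $u$ and the ends of the petals. Its restriction to the first $3N+1$ integers determines $P_0$. By Lemma \ref{lem:pairings}, there are only polynomially many possibilities for $P_0$, however long the words $\phi(x_i)$ are.

The last step is a form of the vertex identification criterion for free factors \cite{SW,Pu14}. Fold $\Gamma$ down to $R_X$ one fold at a time, and follow the image $P_i$ of the cycle. Each fold identifies two edges and two distinct vertices. So $P_i\to P_{i+1}$ is an isomorphism, a rank-preserving fold, or an identification of two vertices, which raises the rank by one. The final image is a rose $R_Y$, so the third case occurs $|Y|-\rk P_0<k$ times.

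Lift these pairs of vertices to $P_0$ and identify them there, obtaining a pattern $P$. The remaining identifications are folds, so $\pi_1P\to F_Y$ is onto. Since $\rk P\le|Y|$, it is an isomorphism, and $u$ fits $P$. Each $P_0$ gives $O(N^{2k})$ possible patterns $P$.
\end{proof}

\subsection{Windings}

\begin{lem}\label{lem:edge}
Suppose that a word in the orbit of $w$ fits $P$. Let $z$ be an edge of $P$, and let $G$ be a connected subgraph not containing $z$. Then $w$ has a splitting with crossing number $\nu(z)$ and rank at least $\rk G+k-\rk P$. In particular $\rk G\le k-1$ and
\[
\max(2\rk G-1,\ k-1)\le\rho^{\nu(z)} .
\]
\end{lem}

\begin{proof}
Attach to a vertex of $G$ one loop for each missing letter. The labelling becomes a homotopy equivalence onto $R_X$, so every spanning tree defines a basis of $F_k$. If $z$ does not separate, a tree avoiding $z$ gives a loop splitting. If $z$ separates, both sides have positive rank, and any tree gives a bridge splitting. In both cases the word has crossing number $\nu(z)$, and the rank is as claimed. Transport the splitting to $w$ by an automorphism. Finally, every splitting has rank between $k/2$ and $k-1$.
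\end{proof}

For a connected graph $G$ of rank at least $2$, let $\gr(G)$ be the exponential growth rate of the number of reduced paths in $G$. It depends only on the core. In ranks $0$ and $1$ put $\gr(G)=1$. For $j\ge2$ let $g_{j,n}$ be the maximum of $\gr$ over the finitely many connected leafless graphs of rank $j$ with $n$ vertices.

\begin{lem}\label{lem:growth}
$2j-1=g_{j,1}>g_{j,2}>g_{j,3}>\cdots$.
\end{lem}

\begin{proof}
The non-backtracking matrix $(M_{zz'})$ of a connected leafless graph of rank at least $2$ is irreducible. If the edges have positive lengths $l(z)$, the growth rate by length is the number $\lambda$ for which $(M_{zz'}\lambda^{-l(z')})$ has spectral radius $1$. By the Perron--Frobenius theorem, halving the length of a non-loop edge strictly increases this rate. Collapsing the edge afterwards is a homotopy equivalence which lengthens no loop, so it does not decrease the rate. The result is leafless and has one vertex fewer.
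\end{proof}

Let $u$ fit a pattern $Q$. A \emph{winding} in $Q$ is a pair $(\alpha,\gamma)$ of edge-disjoint reduced paths with the same initial vertex and the same label, such that
\begin{itemize}
\item $\alpha$ is a subpath of an arc;
\item the image $G$ of $\gamma$ is folded, and $\gamma$ crosses some edge at least four times.
\end{itemize}
Its \emph{rate} is $\gr(G)^{1/\nu(\alpha)}$. Informally, each edge of $\alpha$ offers $\gr(G)$ choices and uses up $\nu(\alpha)$ letters of $u$. We say that $u$ is \emph{$\theta$-tame} on $P$ if it fits $P$ and every winding in every folding of $P$ has rate at most $\theta$. The following bound is proved in Section \ref{sec:tame}.

\begin{prop}\label{prop:tame}
Given $k$ and $1\le\theta<\theta'$, there is $K$ such that at most $K(\theta')^N$ words are $\theta$-tame on any given pattern of length $N$.
\end{prop}

By Lemmas \ref{lem:edge} and \ref{lem:growth}, a word in the orbit of $w$ is $\rho$-tame on every pattern that it fits. Propositions \ref{prop:patterns} and \ref{prop:tame} therefore give:

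\begin{cor}\label{cor:upper}
For $k\ge2$, $w\ne1$ and $\varepsilon>0$ we have $|C_{w,N}|=O((\rho(w)+\varepsilon)^N)$.
\end{cor}

\section{Proof of Theorems}\label{sec:proofs}

\subsection{Words and cyclic words}

\begin{proof}[Proof of Theorem \ref{thm:words}]
Bridge splittings have even crossing number, and a loop splitting with crossing number $1$ would make $w$ primitive. Hence $\rho(w)\le\sqrt{2k-3}$.

Let $j$ be maximal such that $w$ is a $j$th power. Each member of $C_{w,n}$ has $n/j$ cyclically reduced representatives. For $i\ge1$, each of these is the cyclic reduction of exactly $(2k-2)(2k-1)^{i-1}$ words of length $n+2i$. So the theorem holds with
\[
\beta_a=\frac{2k-2}{j(2k-1)}\sum_{n\equiv a\ (2)}n\,|C_{w,n}|\,(2k-1)^{-n/2},
\]
the series being convergent by Corollary \ref{cor:upper}.
\end{proof}

\subsection{The second term for primitives}

For the rest of Section \ref{sec:proofs} assume $k\ge3$. Evaluating $f_k$ gives $\max(2,2k-5)<\lambda_k<2k-3$, and so also $\lambda_k>\sqrt{2k-3}$.

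\begin{lem}\label{lem:two}
We have $g_{k-1,2}=\lambda_k$, and the maximum is attained only by the rose with one petal subdivided.
\end{lem}

\begin{proof}
The two degrees add up to $2k$. If both are at least $4$, then $\gr\le2k-5$. Otherwise one vertex has degree $2$, or meets three non-loop edges, or meets one loop and one non-loop edge.

By the Ihara--Bass formula \cite{Ba}, $\gr$ is the largest real root of $\det(\lambda^2I-\lambda\mathsf A+\mathsf D-I)$, where $\mathsf A$ and $\mathsf D$ are the adjacency and degree matrices. Put $a=2k-5$. After division by $\lambda-1$, the three determinants are
\[
f_k=(\lambda-a)(\lambda^2+1)-2(\lambda+1),\qquad f_k+2\lambda^2-3\lambda-a,\qquad(\lambda-a)(\lambda^2-2\lambda+2)-2 .
\]
Let $\lambda\ge\lambda_k$. The second expression is positive because $\lambda>\max(2,a)$. The third is positive because $\lambda-a\ge2(\lambda+1)/(\lambda^2+1)>2/(\lambda^2-2\lambda+2)$.
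\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prim}]
Take $w=x_1$. By Lemmas \ref{lem:edge}, \ref{lem:growth} and \ref{lem:two} there is $1<\theta<\lambda_k$ with the following property. In a winding of rate greater than $\theta$ we have $\nu(\alpha)=1$, and the core of $G$ is a rose of rank $k-1$, possibly with one petal subdivided into two edges. Fix $\theta'\in(\theta,\lambda_k)$. By Propositions \ref{prop:patterns} and \ref{prop:tame}, for all but $O((\theta')^N)$ of the $[u]\in C_{k,N}$, the word $u$ fits a pattern $Q$ with such a winding.

An edge $z$ of $\alpha$ is crossed once, so it does not separate, and $Q-z$ has the same core as $G$. Hence $F_k=A*\langle u'\rangle$, where $u'$ is conjugate to $u$ and $A$ is the subgroup read at the branch vertex of this core. If the core is a rose, then $[u]\in L_{k,N}$ by \eqref{eq:compl}.

Otherwise $A$ is generated by $k-2$ letters of $X$ and a reduced word $yy'$ in the two remaining ones, since $G$ is folded. As $yy'$ is primitive, $y'\ne y^{\pm1}$. There are $2k(k-1)$ such subgroups $A$. By \eqref{eq:compl}, $[u]$ belongs to one of the two families
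\[
\{[ya]:a\in A\},\qquad\{[y^{-1}a]:a\in A\}.
\]
These consist of primitive cyclic words, are disjoint, and are exchanged by inversion.

We count the first family. The map $a\mapsto[ya]$ is injective. The length of $[ya]$ is $|a|-1$ if $a$ ends in $(yy')^{-1}$, and $|a|+1$ otherwise. The series $S(t)=\sum_{a\in A}t^{|a|}$ satisfies
\[
S(t)^{-1}=1-\frac{(2k-4)t}{1+t}-\frac{2t^2}{1+t^2},
\]
and the words ending in $(yy')^{-1}$ contribute $S(t)t^2/(1+t^2)$. So the family has growth series
\[
\frac{2t}{1+t^2}S(t)=\frac{2t(1+t)}{1-(2k-5)t-t^2-(2k-3)t^3},
\]
whose $N$th coefficient is asymptotic to $2(\lambda_k+1)\lambda_k^N/f_k'(\lambda_k)$.

Next we bound the overlaps. Let $E_A$ be the set of reduced two-letter words that can be read in the core graph of $A$. These sets all have the same size. They are distinct, since $y$ and $y'^{-1}$ are the only letters with a unique successor. A member of a family of $A$ has at most two occurrences of two-letter subwords outside $E_A$. By irreducibility of the non-backtracking matrix, all but a proportion $o(1)$ of the members contain each word of $E_A$ at least three times. Such a member lies neither in $L_{k,N}$ nor in a family of another subgroup.

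Thus the $4k(k-1)$ families give the stated asymptotics for $|C_{k,N}\setminus L_{k,N}|$. It remains to note that $|L_{k,N}|=2k(2k-2)(2k-3)^{N-2}+O(N(2k-5)^N)$.
\end{proof}

\subsection{The shape of a generic cyclic word}

If $w$ is the $j$th power of a primitive element, $j\ge1$, then $(r,m)=(k-1,j)$ and $d=0$, and Theorem \ref{thm:cyclic} follows from Theorem \ref{thm:prim}. From now on we assume that $w$ is not such a power. We call a quantity \emph{negligible} if it is $O(\sigma^N)$ for some $\sigma<\rho$. Note that $r\ge2$, so $\rho>1$.

A \emph{form} of a cyclic word in the orbit of $w$ is an expression for it of one of the four types below, cyclically reduced as written, and taken up to cyclic permutation of the index $i$. In all of them $Y\subset X$, $|Y|=r$ and $a_i,v,p,q\in F_Y$. When $r=k-1$ we write $X\setminus Y=\{x\}$.
\begin{itemize}
\item[(I)] $\prod_{i=1}^{m/2}a_i\,v\,b_i\,v^{-1}$, where $a_i,b_i\ne1$ and all $b_i$ lie in some subgroup $B$ with $F_k=F_Y*B$.
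\item[(II)] $\prod_{i=1}^{m/2}a_i\,vv'\,b_i\,(vv')^{-1}$, where $r=k/2$, $a_i,b_i\ne1$ and $b_i,v'\in F_{X\setminus Y}$.
\item[(III)] $\prod_{i=1}^{m}a_i\,(pxq)^{n_i}$, where $r=k-1$ and $n_i=\pm1$.
\item[(IV)] $\prod_{i=1}^{m/2}a_i\,v\,(pxq)^{n_i}v^{-1}$, where $r=k-1$, $a_i\ne1$, $n_i\ne0$ and $\sum|n_i|=m$.
\end{itemize}
Those of $v,v',p,q$ which appear are the \emph{free words} of the form. They may be empty, and each has $m$ copies, counting inverses. The \emph{alphabet} of $v'$ is $X\setminus Y$, and that of the others is $Y$. The remaining data, including the type and $Y$, make up the \emph{frame}. The \emph{size} of a form, or of its frame, is the number of letters outside the copies of the free words.

Replacing the free words by other words in the same alphabets has the effect of an automorphism, so it preserves the orbit. A form of type (IV) shows that $d=2$, and one of type (II) or (III) shows that $d\ge1$. Hence a form has at most $d+1$ free words.

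\begin{prop}\label{prop:forms}
For every $\delta>0$, all but a negligible number of the elements of $C_{w,N}$ have a form of size at most $\delta N$.
\end{prop}

We need three lemmas. In each of them, $u$ is a word in the orbit of $w$ which fits a pattern $P$.

\begin{lem}\label{lem:lift}
In a folding of $P$, an edge of multiplicity $m$ has exactly one preimage in $P$. If an endpoint of this edge has degree $2$, then so does every preimage of that endpoint.
\end{lem}

\begin{proof}
By Lemma \ref{lem:edge}, every edge $z$ of $P$ satisfies $\rho^{2\nu(z)}\ge(k-1)^2>2k-3\ge\rho^m$. So $\nu(z)>m/2$. Multiplicities add when edges are identified, which proves the first claim. For the second, apply the first to both edges at the endpoint.
\end{proof}

For an oriented arc $e$ of $P$, let $\bar e$ be its reverse. Let $P_e$ be the component containing the initial vertex of $e$ after the interior of $e$ is removed. Call $e$ \emph{anchored}, with alphabet $Y$, if $\nu(e)=m$, $|Y|=r$, and the labelling restricts to a homotopy equivalence $P_e\to R_Y$. In that case $\rk P=k$, by Lemma \ref{lem:edge} and the maximality of $\rho$. The \emph{head} of an anchored arc is the longest prefix of its label lying in $F_Y$. The arc is \emph{twisted} if its head has length at least $4$ and involves every letter of $Y$.

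\begin{lem}\label{lem:twisted}
There is $1<\theta<\rho$, depending only on $w$, such that if $P$ has no twisted arc, then $u$ is $\theta$-tame on $P$.
\end{lem}

\begin{proof}
The numbers $g_{j,1}^{1/n}$ and $g_{j,2}^{1/n}$, for $2\le j<k$ and $n\ge1$, accumulate only at $1$. Choose $\theta<\rho$ greater than all of them that are less than $\rho$. Suppose that a folding $Q$ has a winding $(\alpha,\gamma)$ of rate greater than $\theta$. By Lemmas \ref{lem:edge} and \ref{lem:growth}, its rate is $\rho$ and the core of $G$ is a rose $R_Y$.

Let $z$ be the first edge of $\alpha$, and let $Q'$ be the component of $Q-z$ containing $G$. Lemma \ref{lem:edge} for $Q'$, together with the uniqueness of $(r,m)$, gives $\nu(z)=m$, $|Y|=\rk Q'=r$ and $\rk Q=k$. By Lemma \ref{lem:lift}, $\alpha$ lifts to a subpath of an oriented arc $e$ of $P$, and no fold in $P\to Q$ involves the lift of $z$. Hence $P_e$, like $Q'$, carries a conjugate of $F_Y$.

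We claim that $e$ is anchored. Fold $P_e$ completely inside $P$. It becomes $R_Y$ with trees attached, and we must show that it has no leaf. A leaf must be an endpoint of $e$, because patterns have no leaves. By Lemma \ref{lem:lift} it cannot have degree $2$ in the new pattern. So both ends of $e$ are at this leaf, and $r=k-1$.

Let $h$ label the path from $R_Y$ to the leaf, and let $g$ label $e$. The word $h$ begins with $x^{\pm1}$, because $R_Y$ and its trees form a folded graph. The path $u$ enters and leaves the loop $e$ along the last edge of $h$, so $hgh^{-1}$ is reduced as written. It therefore contains $x^{\pm1}$ at least twice. Since $F_k=F_Y*\langle hgh^{-1}\rangle$, this contradicts \eqref{eq:compl} and proves the claim.

Write $\gamma=\gamma_1\gamma_2\gamma_3$, where $\gamma_2$ is the part in the core of $G$. The paths $\gamma_1$ and $\gamma_3$ are embedded, so $\gamma_2$ has length at least $4$. It also crosses every petal. Let $g_i$ label $\gamma_i$, and let $g_0$ label the part of $e$ before the lift of $z$. At the initial vertex of $e$, the graph $P_e$ carries $(g_0g_1)F_Y(g_0g_1)^{-1}$. By the claim this group is $F_Y$, so $g_0g_1\in F_Y$. Thus the head of $e$ begins with $g_0g_1g_2$, and $e$ is twisted.
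\end{proof}

\begin{lem}\label{lem:twoarcs}
If $e$ is anchored with alphabet $Y$ and $e'$ is twisted with alphabet $Y'$, then $Y'=Y$ or $e'=\bar e$.
\end{lem}

\begin{proof}
Recall that $|Y|=|Y'|$. If $e'\subseteq P_e$, then the head of $e'$ shows that $Y'\subseteq Y$. Otherwise either $P_e\subseteq P_{e'}$, so that $Y\subseteq Y'$, or $P_e$ and $P_{e'}$ are disjoint. In the last case $r=k/2$, and collapsing $P_e$ and $P_{e'}$ to two points leaves a tree with no other leaves. This tree is a single arc, so $e'=\bar e$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:forms}]
Take $\theta$ from Lemma \ref{lem:twisted} and fix $\theta'\in(\theta,\rho)$. By Proposition \ref{prop:patterns}, it suffices to give a uniform bound for the words $u$ of the orbit which fit one pattern $P$. Those without a twisted arc number $O((\theta')^N)$. Suppose then that $e$ is an anchored arc with alphabet $Y$, and let $\Omega$ be the core of $P_e$.

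Let $\mathcal E$ consist of the anchored arcs with alphabet $Y$, together with $\bar e$ if it is anchored. If $e'$ is anchored with alphabet $Y$, then $P_{e'}$ and $P_e$ carry conjugate subgroups of $\pi_1P$, so $P_{e'}$ also has core $\Omega$. We show that the heads of the arcs in $\mathcal E$ are, up to inversion, the free words of a form of $[u]$.

Suppose $r<k-1$. Then every anchored arc $e'$ separates, and $P_{e'}$ has no leaves. Hence $e$ is the only anchored arc with alphabet $Y$. If $\mathcal E=\{e\}$, cutting $u$ at its $m$ passages along the head gives a form of type (I). If $\bar e$ is anchored, then $r=k/2$, and abelianizing shows that its alphabet is $X\setminus Y$. The two heads then fill $e$. Indeed, if they did not, folding both sides to roses and the heads onto these roses would give a folded graph other than $R_X$. We obtain a form of type (II).

Suppose $r=k-1$. The rest of $P$ is either one arc with both ends on $\Omega$, or a \emph{stem} leading from $\Omega$ to a closed arc. In the first case the arc, suitably oriented, is labelled $pxq$ with $p,q\in F_Y$, by \eqref{eq:compl}. In the second case let $v$ label the stem and $g$ the closed arc. As in Lemma \ref{lem:twisted}, $vgv^{-1}$ is reduced as written. So \eqref{eq:compl} gives $v\in F_Y$ and, after a choice of orientation, $g=pxq$. Consider the two orientations of the arc $pxq$, and the stem, if any, oriented away from $\Omega$. The set $\mathcal E$ consists of those among them that have multiplicity $m$. We obtain type (I) if only the stem has multiplicity $m$, type (III) if only the arc $pxq$ does, and type (IV) if both do.

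Let $n$ be the size of this form. Replace each free word of length greater than $3$ by a reduced word of length $3$ with the same alphabet and the same first and last letters. Shorten the arcs accordingly. This gives a word $u^0$ in the orbit which fits a pattern $P^0$ of length at most $n+9m$. The arc $e$ is still anchored, the set $\mathcal E$ is unchanged, and none of its members is now twisted. By Lemmas \ref{lem:twoarcs} and \ref{lem:twisted}, $u^0$ is $\theta$-tame on $P^0$.

The word $u$ is determined by the positions of the heads in $P$, by $u^0$, and by the free words, whose total length is $(N-n)/m$. For given $n$ there are therefore $O(N^3(\theta')^n\rho^{N-n})$ possibilities. The sum over $n>\delta N$ is negligible.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cyclic}}

To pass from counting forms to counting cyclic words, we single out certain forms as \emph{normal}.

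A form of type (I) is \emph{maximal} if there is no letter $c\in Y^{\pm1}$ such that all the $a_i$, or all the $b_i$, begin with $c$ and end with $c^{-1}$. A maximal form is normal, except in two cases: when $r=k/2$ and all $b_i$ lie in $F_{X\setminus Y}$, and when $r=k-1$ and $x^{\pm1}$ occurs exactly $m$ times. A form of type (II) is normal if $x_1\in Y$ and no letter $c\in X^{\pm1}$ has the property just described.

For the other two types we strip maximal words next to a letter, as is done in \cite[Section 3.3]{PW}. Suppose that $r=k-1$ and that $x^{\pm1}$ occurs exactly $m$ times in $[u]$.
\begin{enumerate}
\item Let $q$ be the longest word in $F_Y$ which follows every $x$ in $[u]$ and in $[u^{-1}]$. Delete its $m$ copies.
\item In the result, let $p$ be the longest word in $F_Y$ which precedes every $x$ in the same sense. Delete its $m$ copies.
\item If exactly $m/2$ maximal non-empty $Y$-subwords remain, write them as $v^{-1}a_iv$ with $v$ as long as possible, and output a form of type (IV). Otherwise output a form of type (III).
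\end{enumerate}
In a non-trivial reduced word, a prefix and the inverse suffix neither overlap nor meet. So the deleted copies are disjoint and the deletions cause no cancellation. The normal forms of types (III) and (IV) are the outputs of this procedure.

Being cyclically reduced and being normal are conditions on the frame and on the letters next to the ends of the free words. Hence:
\begin{itemize}
\item[$(*)$] For a fixed frame, whether a choice of free words gives a normal form depends only on which of them are empty, and on the first and last letters of the others.
\end{itemize}

\begin{lem}\label{lem:normalize}
A cyclic word with a form of size $n$ has a normal form of size at most $n$.
\end{lem}

\begin{proof}
In types (I) and (II), move letters from the $a_i$ and $b_i$ into the free words for as long as possible. In type (I) this conjugates $B$ by an element of $F_Y$. In type (II), exchange the roles of $Y$ and $X\setminus Y$ if needed. The first exceptional kind of maximal form is of type (II), with $v'=1$. In the second, \eqref{eq:compl} shows that $B$ is generated by a reduced word $h(pxq)h^{-1}$ with $h\in F_Y$ and $pxq$ cyclically reduced. This gives a form of type (IV) with $vh$ in place of $v$.

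In type (III), apply the procedure. If step 1 lengthens $q$ by $i$ letters, it removes at most $i$ letters from each copy of $p$. So $|p|+|q|$ does not decrease. A form of type (IV) with $v=1$ can be read as one of type (III).

Finally take type (IV) with $v\ne1$. Some $|n_i|$ is at least $2$, so one copy of $q$ is followed by $px$ and another by $v^{-1}$. These begin with different letters, since $vpx$ is reduced. The procedure therefore returns $q$, then $p$, and then a word ending in $v$.
\end{proof}

Put $T=\lfloor N/(10m)\rfloor$, and let $0<\delta<1/(100m)$. Call a form of a word of length $N$ \emph{typical} if its size is at most $\delta N$ and its longest free word $y$ (the first one, in case of a tie) satisfies:
\begin{itemize}
\item[(T1)] no word of length $T$ occurs at two positions in $y$;
\item[(T2)] every subword of $y$ of length $T$ contains each reduced two-letter word in the alphabet of $y$ more than $m$ times.
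\end{itemize}
Here $|y|>T$ automatically. Among the reduced words of a given length at most $N$ in $r$ letters, the proportion violating (T1) is at most $N^2(2r-1)^{-T}$. The proportion violating (T2) is also exponentially small in $N$. There are at most $K^{\delta N}$ frames of size at most $\delta N$, with $K$ independent of $\delta$, and each has $O(N^2\rho^N)$ forms of length $N$. We fix $\delta$ so small that the number of non-typical forms of size at most $\delta N$ is negligible.

\begin{lem}\label{lem:unique}
For large $N$, an element of $C_{w,N}$ has at most one typical normal form.
\end{lem}

\begin{proof}
We first show that a typical maximal form of type (I) coincides with every maximal form of type (I) of the same cyclic word that has size at most $2\delta N$. Let their data be $Y,v$ and $\tilde Y,\tilde v$. Both $|v|$ and $|\tilde v|$ lie between $0.98N/m$ and $N/m$. So a copy of $v$ overlaps a copy of $\tilde v^{\pm1}$ in at least $T$ consecutive letters, and (T2) gives $Y=\tilde Y$.

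Each $b_i$ has a letter outside $Y^{\pm1}$. Hence, in either form, the maximal $Y$-subwords longer than $2\delta N$ are exactly those containing the $m/2$ blocks $v^{-1}a_iv$, one block in each. Read these subwords in both directions. Each of the $m$ readings ends with $v$ followed by at most $2\delta N$ letters, and also with $\tilde v$ followed by at most $2\delta N$ letters. In each reading the middle $T$ letters of $\tilde v$ therefore lie inside $v$. By (T1), the relative position of $v$ and $\tilde v$ is the same in all the readings. If either word extended beyond the other, the other form would not be maximal. So the two forms coincide.

Now take two typical normal forms of one cyclic word. The case where both have type (I) has been dealt with.

Suppose the first has type (III) or (IV). Then $x^{\pm1}$ occurs only $m$ times, so by (T2) the second form has the same set $Y$. Being normal, it is not of type (I). Both forms are thus the output of the same procedure.

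Suppose the first has type (II). The cyclic word passes between $Y$ and $X\setminus Y$ only $m$ times. By (T2), the longest free word of the second form has alphabet $Y$ or $X\setminus Y$. If the second form has type (II), it therefore has the same $Y$, and normality forces the same free words and frame.

If it has type (I), we may assume that its alphabet is $Y$, after exchanging the two sides of the first form. Then at most $\delta N$ letters lie outside $Y^{\pm1}$. Absorbing $v'$ into the $b_i$ turns the first form into a maximal form of type (I), of size at most $2\delta N$, which is not normal. This contradicts the first part of the proof.
\end{proof}

For a frame $\tau$ of size $|\tau|$, let $I_\tau(N)$ be the number of normal forms of length $N$ with that frame. By Proposition \ref{prop:forms} and Lemmas \ref{lem:normalize} and \ref{lem:unique}, there is $1<\sigma<\rho$ such that
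\begin{equation}\label{eq:frames}
|C_{w,N'}|=\sum_{|\tau|\le\delta N/2}I_\tau(N')+O(\sigma^N)\qquad(N-9m\le N'\le N).
\end{equation}

Put $D(t)=(1-\rho^mt^m)(1-t^{2m})$. The transition matrix for reduced words in $r$ letters is symmetric, with eigenvalues $2r-1=\rho^m$ and $\pm1$. So if $y$ runs over the non-empty reduced words with given first and last letters, $D(t)\sum_yt^{m|y|}$ is a polynomial of degree at most $3m$. A frame has at most $d+1\le3$ free words. Hence, by $(*)$,
\[
D(t)^{d+1}\sum_nI_\tau(n)t^n
\]
is a polynomial of degree at most $|\tau|+9m$. For large $N$ and $|\tau|\le\delta N/2$, its coefficient of $t^N$ vanishes.

By \eqref{eq:frames}, the coefficient of $t^N$ in $D(t)^{d+1}\sum_n|C_{w,n}|t^n$ is thus $O(\sigma^N)$. So $\sum_n|C_{w,n}|t^n$ is meromorphic in the disc $|t|<1/\sigma$. Its poles there satisfy $t^m=\rho^{-m}$ and have order at most $d+1$. After a slight increase of $\sigma$, this gives the expansion in Theorem \ref{thm:cyclic} with polynomials of degree at most $d$.

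It remains to show that the degree $d$ is attained. It suffices to find one normal form with $d+1$ non-empty free words. Indeed, by $(*)$ its frame then has $I_\tau(N)\ge cN^d\rho^N$, with $c>0$, for all large $N$ in a residue class modulo $m$, and \eqref{eq:frames} applies.

By the definition of $d$, after an automorphism $[w]$ has a form with $d+1$ free words, all empty. Its type is (I) if $d=0$, (II) if $r=k/2$, (IV) if $d=2$, and (III) otherwise. Choose infinite reduced words $\xi,\xi'$ in $Y$ which are not eventually periodic and have no common tail. Then $a\xi\ne\xi$ and $a\xi'\ne\xi'$ for $1\ne a\in F_Y$, and $a\xi\ne\xi'$ for all $a\in F_Y$. Hence the cancellation in the substitutions below stays bounded as the prefixes grow.

In types (I), (II) and (IV), substitute a long prefix of $\xi$ for $v$ and reduce. This gives a form of the same type with $v\ne1$. In type (II), treat $v'^{-1}$ in the same way, using the other alphabet. In type (IV), take $p=q$ to be a letter of $Y$ different from the last letter of $v$ and from its inverse. Normalizing as in Lemma \ref{lem:normalize} does not change the type here, and it shortens no free word.

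In type (III), substitute a long prefix of $\xi'$ for $q^{-1}$ and a much longer prefix $p_0$ of $\xi$ for $p$, and reduce. Every $x$ is now followed by the same letter of $Y^{\pm1}$, and preceded by a suffix of $p_0$ of length $|p_0|-O(1)$. We claim that the word found in step 1 has bounded length as $|p_0|\to\infty$. This is clear if the $n_i$ have both signs, since some gap between an $x$ and an $x^{-1}$ does not involve $p_0$. If they all have the same sign, then the $a_i$ are not all equal, because $w$ is not a power of a primitive element. The claim then follows from $a\xi\ne\xi$ for $a\ne1$. So steps 1 and 2 both find non-empty words. This completes the proof of Theorem \ref{thm:cyclic}. \qed

\section{Tame Words are Few}\label{sec:tame}

We now prove Proposition \ref{prop:tame}. We may assume $\theta>1$. Choose $\varepsilon>0$ with $2^\varepsilon\theta\le\theta'$, and an integer $M$ with $\theta^M\ge2k-1$. For a pattern $P$ with $|P|$ edges, put
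\[
\bar\nu(z)=\min(\nu(z),M),\qquad\Phi(P)=\sum_z\bar\nu(z),\qquad W(P)=\theta^{\Phi(P)}2^{\varepsilon|P|}.
\]
Identifying edges does not increase $\Phi$, and a pattern of length $N$ has $W(P)\le(\theta')^N$. Let $n(P)$ be the number of words that are $\theta$-tame on $P$. We prove
\begin{equation}\label{eq:induction}
n(P)\le K\,W(P)
\end{equation}
by induction on $|P|$. We may assume $n(P)>0$. The plan is to perform many folds at once, in such a way that the number of possible outcomes is outweighed by the decrease of $W$.

\medskip\noindent\textbf{Step 1: short and long arcs.}
In Step 3 we will choose an integer $\ell(s)\ge s$ for each $s\ge1$, depending only on $s,k,\theta$ and $\varepsilon$. Put $l_0=1$ and $l_{i+1}=5\ell(3kl_i)$. If $|P|\le3kl_{3k}$, then $n(P)\le(2k)^{|P|}$ is bounded, and we choose $K$ so that \eqref{eq:induction} holds in this case.

Otherwise some arc is longer than $l_{3k}$. There are fewer than $3k$ arcs, so for some $i<3k$ no arc has length in $[l_i,l_{i+1})$. Put $s=3kl_i$ and $\ell=\ell(s)$. Let $\Delta$ be the subgraph, possibly disconnected, made of all vertices of degree at least $3$ and all arcs shorter than $l_i$. It has at most $s$ edges and at most $2k$ components. We call the other arcs \emph{long}. There is at least one, and each has length at least $5\ell$.

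\medskip\noindent\textbf{Step 2: a long sequence of folds.}
Let $u$ be $\theta$-tame on $P$. Fold $\Delta$ completely, to a graph $\Delta'$. This gives a folding $Q$ of $P$ in which the interiors of the long arcs are untouched. For each oriented long arc $e$, take the longest prefix of its label that has length at most $\ell$ and can be read in $\Delta'$ from the initial vertex of $e$. Let $\gamma_e$ be the reduced path in $\Delta'$ reading it. We claim that one of the following holds.
\begin{itemize}
\item[(a)] $|\gamma_e|=\ell$ for some $e$.
\item[(b)] For two different oriented long arcs $e$ and $e'$, possibly with $e'=\bar e$, the paths $\gamma_e$ and $\gamma_{e'}$ end at the same vertex, and the next $\ell$ letters of $e$ and of $e'$ agree.
\end{itemize}
Suppose that neither holds. Fold the prefix of each $e$ onto $\gamma_e$. Since (a) fails, the next letter of $e$ cannot be read in $\Delta'$. Now fold the arc ends at each vertex together along their common prefixes. Since (b) fails, this involves fewer than $\ell$ further edges at each end. The resulting graph is folded. The middle of each long arc is untouched, so the graph has more than one vertex and is not a rose. This is a contradiction, and the claim follows.

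In case (a), select one such $e$ and fold its prefix onto $\gamma_e$. In case (b), select such a pair, fold the two prefixes onto $\gamma_e$ and $\gamma_{e'}$, and fold the next $\ell$ edges of the two arcs together. In both cases we obtain a folding $P'$ of $P$, on which $u$ is still $\theta$-tame. The edges of $\Delta'$ contribute at most $Ms$ to $\Phi(P')$, and the selected prefixes have been absorbed into $\Delta'$. Therefore
\begin{equation}\label{eq:drop}
|P'|\le|P|-\ell,\qquad\Phi(P')\le\Phi(P)+Ms-\sum_{e\text{ selected}}\bar\nu(e)|\gamma_e| .
\end{equation}

\medskip\noindent\textbf{Step 3: counting the outcomes.}
Let $\mathcal Q$ be the set of patterns $P'$ obtained as $u$ varies. A member of $\mathcal Q$ is determined by the quotient map $\Delta\to\Delta'$ and by the one or two selected pairs $(e,\gamma_e)$. Below, $K_s$ denotes a sufficiently large constant depending only on $s,k,\theta$ and $\varepsilon$. In particular it does not depend on $\ell$.

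There are at most $K_s$ quotient maps. Fix one of them, an oriented long arc $e$, and a length $j\le\ell$. We count the paths $\gamma_e$ of length $j$ that arise from tame words. A path crossing no edge four times has length at most $3s$, so the number of these is bounded in terms of $s$ and $k$.

Any other $\gamma_e$ forms a winding in $Q$ together with the prefix of $e$. Its image $G$ therefore has $\gr(G)\le\theta^{\nu(e)}$. Also $\gr(G)\le2k-1\le\theta^M$, so $\gr(G)\le\theta^{\bar\nu(e)}$. There are at most $2^s$ choices for $G$, and only finitely many connected graphs have at most $s$ edges. Hence the number of paths is at most $K_s\,2^{\varepsilon j/4}\theta^{\bar\nu(e)j}$.

Summing over $e$ and $j$, we obtain for each quotient map
\[
\sum_{(e,\gamma_e)}\theta^{-\bar\nu(e)|\gamma_e|}\le H:=6k(\ell+1)K_s\,2^{\varepsilon\ell/4}.
\]
Together with \eqref{eq:drop}, this gives
\[
\sum_{P'\in\mathcal Q}\frac{W(P')}{W(P)}\le K_s\,\theta^{Ms}\,2^{-\varepsilon\ell}\,(H+H^2).
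\]
For fixed $s$ the right-hand side tends to $0$ as $\ell\to\infty$. We define $\ell(s)\ge s$ to be an integer for which it is at most $1$. By the induction hypothesis,
\[
n(P)\le\sum_{P'\in\mathcal Q}n(P')\le K\sum_{P'\in\mathcal Q}W(P')\le K\,W(P).
\]
This proves \eqref{eq:induction}, and with it Proposition \ref{prop:tame}. \qed

\section{Open Questions}\label{sec:open}

\begin{ques}
Is there an algorithm which computes $\rho(w)$ and $d(w)$? Olive computes the least crossing number of a loop splitting from a Whitehead-minimal word, and poses the corresponding problem for bridge splittings \cite[Lemma 3.1, Problem 5.2]{Ol}.
\end{ques}

\begin{ques}
What is the infimum of the admissible $\sigma$ in Theorem \ref{thm:cyclic}? For primitive $w$ it is $\lambda_k$, by Theorem \ref{thm:prim}. Does $\sum_N|C_{w,N}|t^N$ extend meromorphically to the open unit disc?
\end{ques}

\end{document}
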